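\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\NN{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[N-waves in a coagulation equation]{N-waves and growth of clusters\\ in a coagulation equation of homogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Smoluchowski's coagulation equation with the kernel $K(\xi,\eta)=\sqrt{\xi\eta}$ and an arbitrary initial measure of finite mass $M$. We prove that, in the variable $\log\xi$, the distribution of mass converges to the N-wave of the inviscid Burgers equation, and we give a rate of convergence. If the second moment is finite, we also show that the logarithm of the mean cluster size behaves like $\sqrt{8\pi Mt}$. This confirms, for this kernel, predictions of van Dongen and Ernst and of Herrmann, Niethammer and Vel\'azquez. The proof is based on an exact reduction to a nonlocal Burgers equation which dissipates a cubic entropy.
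\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Smoluchowski's coagulation equation
\begin{equation}\label{smol}
\begin{split}
\partial_t f(\xi,t)={}&\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)\,d\eta\\
&-f(\xi,t)\int_0^\infty K(\xi,\eta)f(\eta,t)\,d\eta
\qquad\text{for } \xi>0,\ t>0,
\end{split}
\end{equation}
with the product kernel
\begin{equation}\label{kernel}
K(\xi,\eta)=\sqrt{\xi\eta}.
\end{equation}
Here $f(\xi,t)\ge0$ is the concentration of clusters of size $\xi$, and $K$ is the rate at which two clusters merge. The initial datum is only assumed to have a finite mass $M=\int_0^\infty\xi f(\xi,0)\,d\xi>0$. Equation \eqref{smol} is a basic model of polymerization and of the growth of aerosols, see \cite{BLL,Ley}.

A central question about \eqref{smol} is whether solutions forget their initial data and approach a universal profile. It has been answered for the solvable kernels $2$, $\xi+\eta$, $\xi\eta$ in \cite{MP}, and for small perturbations of the constant kernel, see {\it e.g.}~\cite{CT}. For a large class of kernels homogeneous of degree less than one, self-similar solutions exist \cite{EMR,FL05}, but convergence to them is in general unknown. For product kernels of degree greater than one, solutions lose mass in finite time \cite{EMP}.

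The kernel \eqref{kernel} lies on the border between these regimes. For kernels of degree one such that $K(\xi,1)$ vanishes like a power of $\xi$ at the origin, van Dongen and Ernst \cite{vDE} predicted that the usual scaling form fails and that the typical size grows like $\exp(C\sqrt t)$. Herrmann, Niethammer and Vel\'azquez \cite{HNV} wrote \eqref{smol} as a nonlocal conservation law for $\xi^2f$ in the variable $\log\xi$, which formally turns into the inviscid Burgers equation on large scales. They conjectured that solutions of finite mass converge to an N-wave, unless $K$ is strongly concentrated near the diagonal, in which case they found instabilities. For the kernel \eqref{kernel}, the conjecture reads
\begin{equation}\label{conj}
\xi^2f(\xi,t)\approx
\begin{cases}
\dfrac{\log\xi}{4\pi t}&\text{if } 1\le\xi\le\exp\sqrt{8\pi Mt},\\[1ex]
0&\text{otherwise.}
\end{cases}
\end{equation}

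The evidence in \cite{HNV} is formal and numerical, except for the diagonal kernel, for which the equation splits into independent monotone lattice systems. Later rigorous works on this class of kernels construct special solutions, namely traveling waves \cite{NV} and self-similar solutions with fat tails \cite{BNV}. To our knowledge, convergence to an N-wave has not been proved for any other kernel. The obstacle is that neither a comparison principle nor a suitable entropy is known, so nothing excludes persistent oscillations.

Our approach comes from the work of Karch and Suzuki \cite{KS} on the aggregation equation $u_t=u_{xx}-(u\,K'*u)_x$ with $K'\in L^1(\R)$. They compare the nonlocal flux with the Burgers flux $Au^2$, where $A=\int K'$. The local flux drops out of the energy identity. The defect $K'*u-Au$ is controlled through the dissipation \cite[Lemma~4.1]{KS}, with the help of a Gagliardo--Nirenberg inequality involving the conserved mass. Consequently, every solution which tends to zero decays at the optimal rate, whatever its mass, and converges to the source solution of the local equation.

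Equation \eqref{smol} contains no diffusion, so the first task is to find a dissipation. We show that a suitable average $v$ of the mass distribution solves exactly the equation $v_t+\frac12(k*v^2)_x=0$ with an explicit $k\in L^1(\R)$, and that this kernel makes $\int v^3$ decrease. The comparison with the local flux can then be carried out. It yields \eqref{conj} for every solution of finite mass, as well as the growth law for the mean size.

\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\widehat h(\omega)=\int e^{-i\omega x}h(x)\,dx$. Convolutions act in the variable $x$, and integrals without limits are taken over $\R$. The letter $C$ stands for positive absolute constants; in particular, they do not depend on the solution. Any other dependence is shown by a subscript.

\section{Results and comments}

By a {\it solution} of \eqref{smol}--\eqref{kernel} we mean a family $(f_t)_{t\ge0}$ of nonnegative measures on $(0,\infty)$ such that the measures $\xi f_t(d\xi)$ are finite and narrowly continuous in $t$, and
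\begin{equation}\label{weak}
\begin{split}
\int_0^\infty\!\varphi\,df_t=\int_0^\infty\!\varphi\,df_0
+\frac12\int_0^t\!\iint_{(0,\infty)^2}&\big[\varphi(\xi+\eta)-\varphi(\xi)-\varphi(\eta)\big]\\
&\times\sqrt{\xi\eta}\,f_s(d\xi)f_s(d\eta)\,ds
\end{split}
\end{equation}
for every Lipschitz function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$. The integrand is bounded by a multiple of $\xi\eta$, and the choice $\varphi(\xi)=\xi$ shows that the mass $M$ is conserved. Global solutions exist for all data of finite mass, see \cite{FL06}. The discrete coagulation equation \cite{BC} corresponds to measures supported on the integers. We do not use uniqueness.

If $f_t$ is a solution, then so is $af_{at}$ for every $a>0$. Hence, from now on, we assume that
\begin{equation}\label{norm}
M=\frac1{4\pi}.
\end{equation}
For a general mass, one has to replace $t$ by $4\pi Mt$ in the bounds and profiles below. Let $\mu_t$ be the probability measure on $\R$ which is the image of $M^{-1}\xi f_t(d\xi)$ under the map $x=\log\xi$. We shall compare it with the N-wave
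\[
\NN(x,t)=\frac xt\,\mathbf 1_{[0,\sqrt{2t}]}(x),
\]
the nonnegative entropy solution of $u_t+uu_x=0$, $u(0)=\delta_0$ ({\it cf.}~\cite{LP}). We also introduce the averaged density
\begin{equation}\label{defv}
v(\cdot,t)=g*\mu_t,\qquad\text{where}\quad g(x)=\frac{e^{x/2}}{2\sqrt\pi}\big(1-\exp(-e^{-x})\big).
\end{equation}
The function $g$ is a probability density with exponential tails.

\begin{theorem}[Reduction and entropy]\label{th:red}
For every solution of \eqref{smol}--\eqref{kernel} satisfying \eqref{norm}, the function $v$ belongs to $C^1([0,\infty),L^p(\R))$ for all $p\in[1,\infty)$ and solves
\begin{equation}\label{nlb}
v_t+\tfrac12\,(k*v^2)_x=0,
\end{equation}
where $k$ is the probability density
\begin{equation}\label{defk}
k(x)=\frac1{2\pi}
\begin{cases}
e^{x/2}&\text{for } x<0,\\
e^{x/2}-(e^x-1)^{1/2}+(e^x-1)^{-1/2}&\text{for } x>0.
\end{cases}
\end{equation}
Moreover, $\|v(t)\|_3$ is a strictly decreasing function of $t$.
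\end{theorem}

\begin{rem}
Since $k$ increases on the negative half-line, the operator $h\mapsto-k*h_x$ does not obey the maximum principle. Thus the arguments of Kruzhkov and Oleinik are not available for \eqref{nlb}, and we have to work with a single entropy.
\end{rem}

The next result holds uniformly with respect to the initial datum.

\begin{theorem}[Optimal decay]\label{th:decay}
Under the assumptions of Theorem \ref{th:red}, we have
\begin{equation}\label{decay}
\|v(t)\|_p\le Ct^{-(1-1/p)/2}\qquad\text{for all } p\in[1,3] \text{ and } t>0.
\end{equation}
For $p=2$ and $p=3$, the best constant is asymptotically that of the N-wave:
\begin{equation}\label{sharp}
\|v(t)\|_p^p\le\big(1+Ct^{-1/25}\big)\|\NN(t)\|_p^p\qquad\text{for all } t>0.
\end{equation}
\end{theorem}

In the main theorem, the initial datum enters only through the quantity
\[
\delta(t)=t^{-1/25}+\int\min\{1,\,t^{-1/3}|x|\}\,\mu_0(dx).
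\]
It always tends to zero as $t\to\infty$, and it is $O(t^{-1/25})$ if $\xi|\log\xi|$ is integrable with respect to $f_0$.

\begin{theorem}[Convergence to the N-wave]\label{th:N}
Under the assumptions of Theorem \ref{th:red}, the following statements hold.
\begin{itemize}
\item[i.] For all $t\ge1$ and $x\in\R$,
\[
\Big|\mu_t\big((-\infty,x]\big)-\int_{-\infty}^x\NN(y,t)\,dy\Big|\le C\delta(t)^{1/2}.
\]
\item[ii.] We have $\|v(t)-\NN(t)\|_1\le C\delta(t)^{1/4}$ for $t\ge1$, and
\[
\lim_{t\to\infty}t^{(1-1/p)/2}\|v(t)-\NN(t)\|_p=0\qquad\text{for all } p\in[1,3].
\]
\item[iii.] For every $\theta\in L^1(\R)$ with $\int\theta=1$,
\[
\lim_{t\to\infty}\|\theta*\mu_t-\NN(t)\|_1=0.
\]
\end{itemize}
\end{theorem}

\begin{rem}
Let us return to the original variables and to a general mass. Part iii, with $\theta$ equal to a normalized indicator function, says that for every $\Lambda>1$ the integral
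\[
\int_0^\infty\Big|\frac1{\log\Lambda}\int_{[\xi,\Lambda\xi)}\eta\,f_t(d\eta)-\frac{\log\xi}{4\pi t}\,\mathbf 1_{\{1\le\xi\le\exp\sqrt{8\pi Mt}\}}\Big|\,\frac{d\xi}\xi
\]
tends to zero as $t\to\infty$. This is \eqref{conj}. In particular, oscillations on any fixed scale in $\log\xi$ can affect only a vanishing fraction of the mass. Some averaging is necessary, because $f_t$ may be purely atomic for all times.
\end{rem}

Theorem \ref{th:N} does not prevent a small amount of mass from running far ahead of the front $x=\sqrt{2t}$ and dominating the higher moments. The last result excludes this. For $p>1$, define the mean size
\[
s_p(t)=\Big(\frac1M\int_0^\infty\xi^p\,f_t(d\xi)\Big)^{1/(p-1)}.
\]

\begin{theorem}[Growth of clusters]\label{th:size}
Let $p>1$. In addition to the assumptions of Theorem \ref{th:red}, suppose that $s_2(0)$ and $s_p(0)$ are finite. Then
\[
\lim_{t\to\infty}\frac{\log s_p(t)}{\sqrt{2t}}=1.
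\]
For a general mass, this means that $s_p(t)=\exp\big((1+o(1))\sqrt{8\pi Mt}\,\big)$.
\end{theorem}

\begin{rem}
Several ingredients of the proofs are borrowed. The test functions $1-e^{-q\xi}$ are standard for solvable kernels \cite{MP}, and the logarithmic variable is that of \cite{HNV}. Weighting an entropy by the cumulative mass is a form of the interaction identities used for scalar conservation laws by Golse and Perthame \cite{GP}; for related dispersive estimates, see Serre and Silvestre \cite{SS}. That one convex entropy selects the right solution of the Burgers equation was shown by Panov \cite{Pan}, and by De Lellis, Otto and Westdickenberg \cite{DOW} through the Hamilton--Jacobi equation. We do not invoke these theorems. Instead, the sharp bounds \eqref{sharp} replace the compactness step of \cite{KS}, and this is why we obtain a rate.
\end{rem}

\begin{rem}
The reduction to \eqref{nlb} uses the product form of \eqref{kernel}, and the conjecture of \cite{HNV} remains open for other kernels. We do not describe the inner structure of the front, which is expected to be a traveling wave. We also do not claim that the exponent $1/25$ is optimal.
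\end{rem}

\section{Nonlocal Burgers equation -- proof of Theorem \ref{th:red}}

Throughout the rest of the paper, we use the functions
\[
w=\tfrac12v^2\qquad\text{and}\qquad V(x,t)=\int_{-\infty}^xv(y,t)\,dy.
\]

{\it Step 1. The kernels.}
In terms of $r=e^{-x}$, we have $g(x)=(1-e^{-r})/(2\sqrt{\pi r})$. Hence $0<g\le1$ and $g'/g=\frac12-\frac r{e^r-1}\in[-\frac12,\frac12]$. The function $F(x)=(1-e^{-r})/r$ increases in $x$ from $0$ to $1$, and $F'=F-e^{-r}$.

We use the formula $\int_0^\infty r^{a-1}(1-e^{-r})\,dr=-\Gamma(a+1)/a$, valid for $-1<\operatorname{Re}a<0$. With $z=i\omega$, it gives
\begin{equation}\label{ghat}
\widehat g(\omega)=\frac{\Gamma(\frac12+z)}{\sqrt\pi\,(1-2z)},\qquad
\widehat{F'}(\omega)=\frac{\Gamma(1+z)}{1-z}.
\end{equation}
The second identity is obtained first for $0<\operatorname{Re}z<1$, and then by analytic continuation. In particular, $\int g=1$.

Next, put $k_0(x)=\frac1\pi(e^x-1)^{-1/2}\mathbf 1_{x>0}$ and $k_1(x)=\frac12e^{x/2}\mathbf 1_{x<0}$. By Euler's Beta integral,
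\[
\widehat{k_0}=\frac{\Gamma(\frac12+z)}{\sqrt\pi\,\Gamma(1+z)},\qquad\text{while}\qquad \widehat{k_1}=\frac1{1-2z}.
\]
A direct integration gives $k_0*k_1(x)=\frac1\pi\big(e^{x/2}-(e^x-1)_+^{1/2}\big)$. Thus the function \eqref{defk} equals $\frac12(k_0+k_0*k_1)$. It is a probability density, and
\begin{equation}\label{khat}
\widehat k(\omega)=\frac{1-z}{1-2z}\cdot\frac{\Gamma(\frac12+z)}{\sqrt\pi\,\Gamma(1+z)}.
\end{equation}
Comparing this with \eqref{ghat}, we find that $k*F'=g$.

We shall also need the function $\ell(y)=-yk'(y)$, defined for $y\ne0$. By \eqref{defk} and an integration by parts on each half-line,
\begin{equation}\label{ell}
\int(1+|y|)\big(k(y)+|\ell(y)|\big)\,dy\le C,\qquad \int\ell(y)\,dy=1.
\end{equation}

{\it Step 2. The equation.}
The properties of $g$ imply that
\begin{equation}\label{harnack}
0<v\le1,\qquad \|v(t)\|_1=1,\qquad |v_x|\le\tfrac12v,\qquad |w_x|\le w.
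\end{equation}
Moreover, $v$ and $v_x$ are continuous in $(x,t)$. Set $\Phi(\cdot,t)=F*\mu_t$. For $q=e^{-x}$ and $\varphi(\xi)=1-e^{-q\xi}$, we have $\varphi(\xi+\eta)-\varphi(\xi)-\varphi(\eta)=-\varphi(\xi)\varphi(\eta)$ and
\[
\int_0^\infty\varphi\,df_t=Mq\,\Phi(x,t),\qquad
\int_0^\infty\sqrt\xi\,\varphi\,df_t=2M\sqrt{\pi q}\;v(x,t).
\]
Therefore \eqref{weak} and \eqref{norm} give
\begin{equation}\label{Phi}
\Phi_t=-2\pi Mv^2=-w.
\end{equation}
Since $k*F'=g$, we have $k*\Phi=V$. Consequently,
\begin{equation}\label{Veq}
V_t=-k*w,\qquad v_t=-k*w_x,
\end{equation}
which is \eqref{nlb}. By \eqref{harnack}, $\|v_t\|_1\le1$. Hence $v$ and $w$ are continuous in time with values in $L^p(\R)$ for every $p<\infty$. The same holds for $w_x$, by the bound $|w_x|\le w$ and dominated convergence. This proves the regularity stated in the theorem.

{\it Step 3. The dissipation.}
For a real function $h\in H^1(\R)$, we define
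\[
\D(h)=\int h\,(k*h_x)\,dx=\frac1{2\pi}\int\operatorname{Re}\big(i\omega\widehat k(\omega)\big)\,|\widehat h(\omega)|^2\,d\omega.
\]

\begin{lemma}\label{lem:D}
We have $\operatorname{Re}(i\omega\widehat k(\omega))\ge C^{-1}\omega^2/(1+\omega^2)$. In particular, $\D(h)>0$ for $h\neq0$, and
\begin{equation}\label{transl}
\|h(\cdot-y)-h\|_2\le C(1+|y|)\,\D(h)^{1/2},\qquad \|k*h-h\|_2\le C\,\D(h)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Applying the identity $\Gamma(a+1)=a\Gamma(a)$ to both Gamma functions in \eqref{khat}, we obtain
\[
\widehat k(\omega)=\frac{1-z^2}{1-4z^2}\cdot\frac{2\,\Gamma(\frac32+z)}{\sqrt\pi\,\Gamma(2+z)}
=\frac{1+\omega^2}{1+4\omega^2}\int_0^\infty e^{-i\omega x}b(x)\,dx,
\]
where $b(x)=\frac2\pi e^{-3x/2}(1-e^{-x})^{-1/2}$. The first factor is real and at least $1/4$. The function $b$ is decreasing, and $|b'|\ge C^{-1}$ on $(0,1)$. Therefore
\begin{align*}
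\operatorname{Re}\big(i\omega\widehat k(\omega)\big)&\ge\frac\omega4\int_0^\infty b(x)\sin\omega x\,dx
=\frac14\int_0^\infty(1-\cos\omega x)\,|b'(x)|\,dx\\
&\ge C^{-1}\Big(1-\frac{\sin\omega}\omega\Big),
\end{align*}
which implies the first claim. The first inequality in \eqref{transl} follows from Plancherel's theorem, because $|e^{i\omega y}-1|^2\le C(1+y^2)\omega^2/(1+\omega^2)$. To get the second one, we integrate the first against $k(y)\,dy$.
\end{proof}

{\it Step 4. The entropy balance.}
We derive it with a weight, which is needed later.

\begin{lemma}\label{lem:bal}
Let $\chi=\chi(x,t)$ be a bounded $C^1$-function with bounded first derivatives. Then
\begin{equation}\label{bal}
\frac d{dt}\int\chi^2v^3\,dx+6\,\D(\chi w)=\int(\chi^2)_t\,v^3\,dx+6\int\chi w\,\mathcal R\,dx,
\end{equation}
where
\[
\mathcal R(x)=\int\ell(y)\Big(\int_0^1\chi_x(x-sy)\,ds\Big)w(x-y)\,dy.
\]
\end{lemma}

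\begin{proof}
By \eqref{Veq}, we have $(v^3)_t=-6w\,(k*w_x)$. Hence it suffices to check that $k*(\chi w)_x-\chi\,(k*w_x)=\mathcal R$. At a point $x$, the left-hand side equals
\[
-\int k(y)\,\partial_y\big[(\chi(x-y)-\chi(x))\,w(x-y)\big]\,dy.
\]
We integrate by parts on each half-line. No boundary term appears at the origin, because $k(y)=O(|y|^{-1/2})$ and the bracket is $O(|y|)$. It remains to write $\chi(x-y)-\chi(x)=-y\int_0^1\chi_x(x-sy)\,ds$.
\end{proof}

From now on, we abbreviate $D(t)=\D(w(t))$. For $\chi\equiv1$, identity \eqref{bal} reads
\begin{equation}\label{H}
\frac d{dt}\|v(t)\|_3^3=-6D(t)<0,
\end{equation}
and Theorem \ref{th:red} is proved.

\section{Optimal $L^p$-decay of the averaged density}

We first prove an inequality of Gagliardo--Nirenberg type, and we use it to control the difference between the nonlocal and the local entropy fluxes. This gives the rate of decay. The sharp constants are obtained afterwards, from a better choice of the weight.

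\begin{lemma}\label{lem:GN}
We have $\|v\|_\infty^3\le C\|v\|_3^3$ and $\|v\|_6^6\le\|v\|_\infty^5\le CD$.
\end{lemma}

\begin{proof}
Let $h=\|v\|_\infty=v(x_0)\le1$ and $I_j=[x_0+j,x_0+j+1]$. By \eqref{harnack}, $v\ge e^{-1/2}h$ on $I_0$. This proves the first inequality, and it shows that $\int_{I_0}w\ge h^2/6$.

Let $L=\lceil6/h\rceil\le7/h$. Since $\|v\|_1=1$, there is $j\in\{1,\dots,L\}$ such that $\int_{I_j}v\le h/6$, and then $\int_{I_j}w\le h^2/12$. Using \eqref{transl}, we obtain
\[
\frac{h^2}{12}\le\int_{I_0}w-\int_{I_j}w\le\int_{x_0}^{x_0+L}|w(x+1)-w(x)|\,dx\le C(LD)^{1/2}.
\]
Thus $h^5\le CD$. Finally, $\|v\|_6^6\le h^5\|v\|_1=h^5$.
\end{proof}

In the next lemma, the weight is a function of the mass variable $m=V(x,t)\in(0,1)$.

\begin{lemma}\label{lem:mass}
Let $\beta=\beta(m,t)$ be a smooth function on $[0,1]\times[0,\infty)$ with $|\beta|\le2$, and let $G=\beta^2$. Then
\begin{equation}\label{massw}
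\begin{split}
\frac d{dt}\int Gv^3\,dx\le{}&\int\Big(G_t\,v^3+\frac14G_m\,v^5\Big)\,dx\\
&+C\|\beta_m\|_\infty\|v\|_6^3\,D^{1/2}+C\|\beta_{mm}\|_\infty\|v\|_6^6,
\end{split}
\end{equation}
where $G$ and its partial derivatives are evaluated at $(V(x,t),t)$.
\end{lemma}

\begin{proof}
We apply \eqref{bal} with $\chi=\beta(V,t)$ and we drop the nonnegative term $\D(\chi w)$. By \eqref{Veq}, we have $(\chi^2)_t=G_t-G_m\,(k*w)$. Replacing $k*w$ by $w$ and using \eqref{transl}, we get
\[
\int(\chi^2)_t\,v^3\,dx\le\int\Big(G_tv^3-\frac12G_mv^5\Big)\,dx+C\|\beta_m\|_\infty\|v\|_6^3\,D^{1/2}.
\]

Next, $\chi_x=\beta_mv$. If $\mathcal R$ is replaced by $\chi_xw$, the last term in \eqref{bal} becomes $\frac34\int G_mv^5\,dx$, which produces the main term of \eqref{massw}. It remains to estimate $\int w\,|\mathcal R-\chi_xw|\,dx$.

Fix $y\in\R$ and $s\in[0,1]$. Let the indices $0,1,2$ denote values at the points $x$, $x-sy$, $x-y$, respectively. Since $\int\ell=1$, we have to consider the difference
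\[
E=\beta_m(V_1,t)\,v_1w_2-\beta_m(V_0,t)\,v_0w_0.
\]
Observe that $|V_1-V_0|\le|y|\int_0^1v(x-s'y)\,ds'$ and $w_0|v_1-v_0|\le v_0|w_1-w_0|$. Hence
\begin{align*}
|E|\le{}&\|\beta_{mm}\|_\infty|y|\,v_1w_2\int_0^1v(x-s'y)\,ds'\\
&+\|\beta_m\|_\infty\big(v_1|w_2-w_0|+v_0|w_1-w_0|\big).
\end{align*}
The H\"older inequality and \eqref{transl} now yield
\[
\int w_0|E|\,dx\le C(1+|y|)\Big(\|\beta_{mm}\|_\infty\|v\|_6^6+\|\beta_m\|_\infty\|v\|_6^3\,D^{1/2}\Big).
\]
We integrate this bound against $|\ell(y)|\,ds\,dy$ and use \eqref{ell}.
\end{proof}

\begin{prop}\label{prop:dec}
For all $t>0$, we have
\begin{equation}\label{dec1}
\|v(t)\|_3^3+\int_t^\infty\big(\|v(s)\|_5^5+D(s)\big)\,ds\le\frac Ct
\end{equation}
and
\begin{equation}\label{dec2}
\int_t^\infty\|v\|_6^6\,ds\le Ct^{-4/3},\qquad \int_t^\infty\|v\|_6^3\,D^{1/2}\,ds\le Ct^{-7/6}.
\end{equation}
\end{prop}

\begin{proof}
We take $\beta=2-m$ in Lemma \ref{lem:mass}, so that $G_m\le-2$. By Lemma \ref{lem:GN}, there is an absolute constant $C_1\ge1$ such that
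\[
\frac d{dt}\int(2-V)^2v^3\,dx\le-\frac12\|v\|_5^5+C_1D.
\]
The functional $Q=\int\big((2-V)^2+C_1\big)v^3\,dx$ is comparable with $\|v\|_3^3$. In view of \eqref{H}, it satisfies
\begin{equation}\label{Q}
Q'\le-\tfrac12\|v\|_5^5-D.
\end{equation}
Since $\|v\|_3^6\le\|v\|_1\|v\|_5^5=\|v\|_5^5$, we get $Q'\le-C^{-1}Q^2$, and so $Q(t)\le C/t$. Integrating \eqref{Q} over $(t,\infty)$, we obtain \eqref{dec1}.

By Lemma \ref{lem:GN} and \eqref{dec1}, we have $\|v(t)\|_\infty\le Ct^{-1/3}$. The first bound in \eqref{dec2} therefore follows from \eqref{dec1} and $\|v\|_6^6\le\|v\|_\infty\|v\|_5^5$. The second one follows from the Cauchy--Schwarz inequality.
\end{proof}

We now consider the entropy carried by the leftmost fraction $a\in[0,1]$ of the mass,
\[
W(a,t)=\int_{\{x\,:\,V(x,t)\le a\}}v(x,t)^3\,dx.
\]
For the N-wave, this quantity equals $a^2/t$. Without its error terms, \eqref{massw} would say that $W_t+\frac14W_a^2\le0$. The following proof integrates this inequality along straight lines.

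\begin{lemma}\label{lem:W}
There is an absolute constant $C_2$ such that, for all $T\ge2^{25}$ and $a\in[0,1]$,
\[
W(a,T)\le(1+\varepsilon)\,\frac{(a+\varepsilon)^2}T,\qquad\text{where}\quad\varepsilon=C_2T^{-1/25}.
\]
\end{lemma}

\begin{proof}
Put $\sigma=T^{-1/25}\le1/2$, $t_0=\sigma T=\sigma^{-24}$ and $c=(a+\sigma)/(T-t_0)$. Fix a smooth nonincreasing function $\zeta$ which equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. We use Lemma \ref{lem:mass} with
\[
\beta(m,t)=\zeta\Big(\frac{m-c(t-t_0)}\sigma\Big).
\]
Then $G(m,t_0)=0$ for $m\ge0$, and $G(m,T)=1$ for $m\le a$. Moreover, $G_m\le0$ and $G_t=-cG_m$. Since $cv^2-v^4/4\le c^2$ and $v\,dx=dm$, we have
\begin{align*}
\int\Big(G_tv^3+\frac14G_mv^5\Big)\,dx&=\int|G_m|\Big(cv^2-\frac{v^4}4\Big)v\,dx\\
&\le c^2\int_0^1|G_m|\,dm\le c^2.
\end{align*}
We integrate \eqref{massw} over $(t_0,T)$ and apply \eqref{dec2}:
\[
W(a,T)\le c^2(T-t_0)+C\sigma^{-1}t_0^{-7/6}+C\sigma^{-2}t_0^{-4/3}
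\le\frac{(a+\sigma)^2}{(1-\sigma)T}+\frac{C\sigma^2}T.
\]
Here we used $\sigma^{27}+\sigma^{30}\le2\sigma^2/T$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:decay}]
Estimate \eqref{decay} follows from \eqref{dec1} by interpolation with $\|v\|_1=1$. Note that
\begin{equation}\label{Nnorm}
\|\NN(T)\|_2^2=\frac{2\sqrt2}3\,T^{-1/2},\qquad \|\NN(T)\|_3^3=T^{-1}.
\end{equation}
For $T$ smaller than any given absolute constant, \eqref{sharp} is a consequence of \eqref{decay}. So we may assume that Lemma \ref{lem:W} applies and that $\varepsilon\le1$. With $a=1$, this lemma gives \eqref{sharp} for $p=3$.

For $p=2$, let $\lambda(m)=\sqrt{2(m+\varepsilon)/T}$ and $\overline W(m)=(m+\varepsilon)^2/T$, so that $\overline W'=\lambda^2$. At time $T$, the inequality $2v\le\lambda+v^2/\lambda$ gives
\[
2\|v\|_2^2\le\int_0^1\lambda(m)\,dm+\int\frac{v^3}{\lambda(V)}\,dx.
\]
The function $1/\lambda$ is decreasing. Hence Fubini's theorem, Lemma \ref{lem:W} and an integration by parts yield
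\begin{align*}
\int\frac{v^3}{\lambda(V)}\,dx&=\frac{W(1,T)}{\lambda(1)}+\int_0^1W(a,T)\,\Big|\Big(\frac1\lambda\Big)'(a)\Big|\,da\\
&\le(1+\varepsilon)\Big(\frac{\overline W(0)}{\lambda(0)}+\int_0^1\lambda(a)\,da\Big).
\end{align*}
Finally, $\overline W(0)/\lambda(0)=\varepsilon^{3/2}(2T)^{-1/2}$ and $\int_0^1\lambda\le(1+\varepsilon)^{3/2}\|\NN(T)\|_2^2$. This proves \eqref{sharp} for $p=2$.
\end{proof}

\section{Self-similar asymptotics}

In this section, we prove Theorem \ref{th:N} by comparing $V$ with
\[
V_*(x,t)=\int_{-\infty}^x\NN(y,t)\,dy=\min\Big\{\frac{x_+^2}{2t},\,1\Big\}.
\]
The convexity of the flux shows that the mass moves at least as fast as in the N-wave. On the other hand, \eqref{sharp} shows that its first moment does not grow faster.

We fix $T\ge1$ and write $\delta=\delta(T)\le2$. Since $v(0)=g*\mu_0$ and $g$ has a finite first moment,
\begin{equation}\label{init}
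\int\min\{1,\,T^{-1/3}|x|\}\,v(x,0)\,dx\le C\delta.
\end{equation}

\begin{lemma}\label{lem:up}
We have $V(x,T)\le V_*(x,T)+C\delta$ for all $x\in\R$.
\end{lemma}

\begin{proof}
Since $V$ is increasing in $x$ and $V\le1$, it is enough to consider a point $x_1\in[0,\sqrt{2T}]$. Let $L=T^{1/3}$ and $c=(x_1+2L)/T$. Choose a smooth probability density $\psi$ supported in $[-2L,-L]$ such that $|\psi'|\le CL^{-2}$, and put
\[
Y(t)=\int\psi(x-ct)\,V(x,t)\,dx.
\]
Then $Y(T)\ge V(x_1,T)$, and $Y(0)\le V(-L,0)\le C\delta$ by \eqref{init}.

Since $w\ge cv-c^2/2$ and $k$ is a probability density, we have $k*w\ge c\,(k*v)-c^2/2$. Therefore, by \eqref{Veq},
\begin{align*}
Y'(t)&=\int\psi(x-ct)\,(cv-k*w)\,dx\\
&\le\frac{c^2}2+c\int\psi(x-ct)\,(v-k*v)\,dx\le\frac{c^2}2+CcL^{-2}.
\end{align*}
In the last step, we moved the convolution onto $\psi$ and used \eqref{ell} and $\|v\|_1=1$. It follows that
\[
V(x_1,T)\le C\delta+\frac{(x_1+2L)^2}{2T}+C\,\frac{x_1+2L}{L^2}\le\frac{x_1^2}{2T}+C\delta+CT^{-1/6}.
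\]
Since $T^{-1/6}\le\delta$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:V}
We have $\|V(T)-V_*(T)\|_\infty\le C\delta^{1/2}$.
\end{lemma}

\begin{proof}
Let $R=\sqrt{2T}$. We consider the truncated first moment
\[
I(t)=\int_0^R\big(1-V(x,t)\big)\,dx=\int\min\{x_+,R\}\,v(x,t)\,dx.
\]
By \eqref{init}, $I(0)\le C\delta\sqrt T$. By \eqref{Veq}, $I'(t)=\int_0^Rk*w\,dx\le\frac12\|v(t)\|_2^2$. Hence \eqref{sharp} and \eqref{Nnorm} give
\[
I(T)\le\frac{2\sqrt2}3\sqrt T+C\delta\sqrt T.
\]
On the other hand, $\int_0^R(1-V_*(x,T))\,dx=\frac{2\sqrt2}3\sqrt T$. Thus $\int_0^R(V_*-V)\,dx\le C\delta\sqrt T$ at time $T$. Combining this with Lemma \ref{lem:up}, we obtain
\begin{equation}\label{L1V}
\int_0^R|V(x,T)-V_*(x,T)|\,dx\le C\delta\sqrt T.
\end{equation}

Suppose that $d=\sup_x(V_*-V)(x,T)$ is positive. This supremum is attained at some $x_1\in(0,R]$. The function $V$ is increasing, and $V_*$ is Lipschitz with the constant $\sqrt{2/T}$. Hence $V_*-V\ge d/2$ on $[x_1-d\sqrt{T/8},\,x_1]$. This interval lies in $(0,R]$, because $V_*>0$ on it. Now \eqref{L1V} implies $d^2\le C\delta$, and Lemma \ref{lem:up} gives the bound in the other direction.
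\end{proof}

\begin{proof}[Proof of Theorem \ref{th:N}]
{\it Part i.} Let $L=T^{1/3}$. Since $v=g*\mu_T$ and $\int_{|y|\ge L}g\,dy\le C/L$, we have
\[
V(x-L,T)-\frac CL\le\mu_T\big((-\infty,x]\big)\le V(x+L,T)+\frac CL.
\]
Moreover, $|V_*(x\pm L,T)-V_*(x,T)|\le CT^{-1/6}$. The claim follows from Lemma \ref{lem:V}.

{\it Part ii.} The total variation of $\NN(\cdot,T)$ equals $2\sqrt{2/T}$. Integrating by parts and using Lemma \ref{lem:V}, we get $|\int\NN(v-\NN)\,dx|\le CT^{-1/2}\delta^{1/2}$ at time $T$. Hence, by \eqref{sharp},
\[
\|v-\NN\|_2^2=\|v\|_2^2-\|\NN\|_2^2-2\int\NN(v-\NN)\,dx\le CT^{-1/2}\delta^{1/2}.
\]
The functions $v$ and $\NN$ are nonnegative and have the same integral, so
\[
\|v-\NN\|_1=2\int_0^{\sqrt{2T}}(\NN-v)_+\,dx\le CT^{1/4}\|v-\NN\|_2\le C\delta^{1/4}.
\]
Thus the rescaled functions $\sqrt T\,v(\sqrt T\,\cdot,T)$ converge to $\NN(\cdot,1)$ in $L^1(\R)$ as $T\to\infty$. By \eqref{sharp}, they also converge weakly in $L^3(\R)$, and the upper limit of their $L^3$-norms does not exceed $\|\NN(1)\|_3$. Since $L^3(\R)$ is uniformly convex, the convergence is strong. The remaining values of $p$ follow by interpolation.

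{\it Part iii.} By scaling, $\|\theta*\NN(t)-\NN(t)\|_1\to0$ for every $\theta\in L^1(\R)$ with $\int\theta=1$. Hence it suffices to show that $\|\theta*\nu_t\|_1\to0$, where $\nu_t=\mu_t-\NN(t)\,dx$. For $\theta=g$, this follows from part ii.

By \eqref{ghat}, the function $\widehat g$ has no real zeros. Wiener's theorem \cite[Ch.~9]{Rud} then states that $g*L^1(\R)$ is dense in $L^1(\R)$. For every $h\in L^1(\R)$, we have
\[
\|\theta*\nu_t\|_1\le2\|\theta-g*h\|_1+\|h\|_1\|g*\nu_t\|_1.
\]
We let $t\to\infty$ and then take the infimum over $h$.
\end{proof}

\section{Growth of clusters}

The proof of Theorem \ref{th:size} rests on the following observation. The second moment can grow only if $v$ has a sharp drop to the right of $\log s_2$, and such a drop dissipates entropy. We write
\[
s(t)=s_2(t)=\int e^y\,\mu_t(dy),\qquad n(t)=\int e^{y/2}\,\mu_t(dy)\le s(t)^{1/2}.
\]

\begin{lemma}\label{lem:s}
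Assume that $s(0)<\infty$. Then $s$ is finite, nondecreasing and locally Lipschitz on $[0,\infty)$. For almost every $t$, and for every bounded Lipschitz function $\chi$ equal to $1$ on $[\log s(t),\infty)$, we have
\begin{equation}\label{logs}
(\log s)'(t)\le C\,\D\big(\chi w(t)\big)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
With $r=e^{y-x}$, the definitions of $\Phi$ and $v$ give
\begin{align}
e^x\big(1-\Phi(x,t)\big)&=\int e^y\,\frac{r-1+e^{-r}}{r^2}\,\mu_t(dy),\label{m1}\\
2\sqrt\pi\,e^{x/2}v(x,t)&=\int e^{y/2}\,\frac{1-e^{-r}}r\,\mu_t(dy).\label{m2}
\end{align}
As $x\to\infty$, these quantities increase to $s(t)/2$ and $n(t)$, respectively. Since $(1-e^{-r})^2\le2(r-1+e^{-r})$, the Cauchy--Schwarz inequality gives $w\le C(1-\Phi)$. By \eqref{Phi} and Gronwall's lemma, $s(t)\le e^{Ct}s(0)$. Next, we multiply \eqref{Phi} by $e^x$, integrate in time and let $x\to\infty$. By monotone convergence,
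\[
s(t)=s(0)+\frac1{4\pi}\int_0^tn(t')^2\,dt'.
\]
Thus $(\log s)'=\kappa/(4\pi)$ almost everywhere, where $\kappa=n^2/s$.

Fix $t$ and define $x_*$ by $e^{x_*/2}=2s/n$. Then $x_*\ge\log s$, and
\[
\int_{y>x_*}e^{y/2}\,\mu_t(dy)\le e^{-x_*/2}s=\frac n2.
\]
Since $(1-e^{-r})/r\ge1/2$ for $r\le1$, formula \eqref{m2} yields
\[
2\sqrt\pi\,v(x_*)\ge\frac n4\,e^{-x_*/2}=\frac\kappa8,\qquad
2\sqrt\pi\,v(x)\le ne^{-x/2}=\frac\kappa2\,e^{-(x-x_*)/2}.
\]
Together with \eqref{harnack}, this shows that, for $x\in[x_*,x_*+1]$,
\[
2\sqrt\pi\,v(x)\ge\frac\kappa{14}\qquad\text{and}\qquad 2\sqrt\pi\,v(x+6)\le\frac\kappa{40}.
\]
Hence $w(x)-w(x+6)\ge C^{-1}\kappa^2$ on this interval. As $\chi=1$ on $[x_*,\infty)$, inequality \eqref{transl} with $h=\chi w$ gives $\kappa^4\le C\D(\chi w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:size}]
Fix $\varepsilon\in(0,1)$. By Theorem \ref{th:N}.i, the $\mu_t$-measure of the half-line $x>(1-\varepsilon)\sqrt{2t}$ has a positive limit as $t\to\infty$. Hence $\liminf_{t\to\infty}(2t)^{-1/2}\log s_p(t)\ge1-\varepsilon$, and it remains to prove the upper bound.

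{\it Step 1. Dissipation ahead of the front.}
Let $\chi(x,t)=\zeta(x/\sqrt{2t})$ for $t\ge1$, where $\zeta$ is now a smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[1+\varepsilon,\infty)$. Then $\chi_t\le0$ and $|\chi_x|\le C_\varepsilon t^{-1/2}$. Lemma \ref{lem:bal} and \eqref{ell} give
\begin{equation}\label{ahead}
\frac d{dt}\int\chi^2v^3\,dx+6\,\D(\chi w)\le C_\varepsilon t^{-1/2}\|\chi w\|_2\|w\|_2.
\end{equation}
Since $\chi\NN=0$, Theorem \ref{th:N}.ii with $p=3$ implies that $\int\chi^2v^3\,dx=o(1/t)$. Furthermore,
\[
\|w\|_2^2\le\|v\|_3^{3/2}\|v\|_5^{5/2},\qquad
\|\chi w\|_2^2\le\Big(\int\chi^2v^3\,dx\Big)^{1/2}\|v\|_5^{5/2}.
\]
By \eqref{dec1}, the integrals of these two quantities over $(T,2T)$ are $O(T^{-1/2})$ and $o(T^{-1/2})$, respectively. Integrating \eqref{ahead}, we conclude that $\int_T^{2T}\D(\chi w)\,dt=o(1/T)$. The H\"older inequality and a summation over dyadic intervals then give
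\begin{equation}\label{small}
\int_1^T\D(\chi w)^{1/4}\,dt=o(\sqrt T)\qquad\text{as } T\to\infty.
\end{equation}

{\it Step 2. The case $p\le2$.}
The function $Z(t)=\big(\log s(t)-(1+\varepsilon)\sqrt{2t}\,\big)_+$ is locally Lipschitz on $[1,\infty)$. Whenever $Z(t)>0$, we have $\chi(\cdot,t)=1$ on $[\log s(t),\infty)$. Thus \eqref{logs} shows that $Z'\le C\D(\chi w)^{1/4}$ almost everywhere, and $Z(T)=o(\sqrt T)$ by \eqref{small}. Since $\varepsilon$ is arbitrary, this proves the theorem for $p=2$. For $1<p<2$, we have $s_p\le s_2$ by Jensen's inequality.

{\it Step 3. The case $p>2$.}
For $R>0$, we use \eqref{weak} with $\varphi(\xi)=\xi\min\{\xi,R\}^{p-1}$, and we put $Y=M^{-1}\int_0^\infty\varphi\,df_t$. For $\eta\le\xi$,
\[
\varphi(\xi+\eta)-\varphi(\xi)-\varphi(\eta)\le C_p\,\eta\min\{\xi,R\}^{p-1}.
\]
Therefore, by symmetry and Jensen's inequality,
\[
Y'\le C_p\,n\int\min\{e^y,R\}^{p-3/2}\,\mu_t(dy)\le C_p\,s^{1/2}\,Y^{1-1/(2p-2)}.
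\]
We integrate this inequality, recall that $s$ is nondecreasing, and let $R\to\infty$ to obtain
\[
s_p(t)^{1/2}\le s_p(0)^{1/2}+C_p\,t\,s(t)^{1/2}.
\]
Hence $\log s_p(t)\le\log s(t)+O(\log t)$ as $t\to\infty$, and the claim follows from Step 2.
\end{proof}

\end{document}
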